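\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\vec{\mathbb I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Local minimizers of the conformal volume:\\ the equation without differentiability.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We find the equation of the surfaces which locally minimize the conformal volume in their conformal class, in any positive genus and any codimension, with no differentiability assumption. Unless its conformal volume is the one forced by a multiple point, such a surface is an elliptic conformally constrained minimal surface for an average of M\"obius pull-backs of the round metric. This contains Rivi\`ere's theorem on tori in $S^3$. Examples show that neither the average nor the exception can be removed; in particular Rivi\`ere's alternative fails without differentiability. We also show that every product torus is a local minimizer in $S^3$. Finally, an embedded local minimizer which lies in an equator and has only one position of maximal area is an absolute minimizer, and in genus one it is homogeneous.}
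\medskip

\noindent{\bf Math. Class. 49Q10, 53A30, 53C42, 35J47}

\section{Introduction}

Li and Yau \cite{LY} attach to an immersion $\Phi$ of a closed surface $\Sigma$ into $S^m$ the supremum of the areas of its M\"obius images. Up to isometries, the M\"obius transformations form a family $\Psi_a$, indexed by the open unit ball $B^{m+1}$, with
\[
\Psi_a^*g_{S^m}=p_a\,g_{S^m},\qquad p_a(y)=\frac{1-|a|^2}{(1-a\cdot y)^2}.
\]
Writing $g=g_\Phi$ for the induced metric, the {\it conformal volume} is therefore
\[
V_c(\Phi)=\sup_{|a|<1}F(a,\Phi),\qquad F(a,\Phi):=A(\Psi_a\circ\Phi)=\int_\Sigma p_a(\Phi)\,dvol_g .
\]
We denote by $K(\Phi)$ the set of {\it maximal positions}, that is, of the $a$ at which the supremum is attained, and by $\Theta(\Phi)=\max_y\#\Phi^{-1}(y)$ the largest multiplicity. One always has $V_c\ge4\pi\Theta$. Our aim is to describe the immersions which locally minimize $V_c$ in their conformal class, including those at which this supremum is not differentiable.

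Throughout, $\Sigma$ is connected, oriented and of positive genus, and $m\ge3$. We work with Rivi\`ere's {\it weak immersions}: maps $\Phi\in W^{1,\infty}\cap W^{2,2}(\Sigma,S^m)$ such that $g_\Phi$ is bounded below by a smooth metric. After a bi-Lipschitz change of parameter, a weak immersion is conformal for a smooth complex structure, and $g=e^{2\lambda}|dx|^2$ with $\lambda$ continuous \cite{MS,He,Ri3}. We call $\Phi$ a {\it local minimizer} if $V_c(\Xi)\ge V_c(\Phi)$ for every weak immersion $\Xi$ which is close to $\Phi$ in $W^{1,\infty}\cap W^{2,2}$ and has the same Teichm\"uller class.

The critical points of the area in a conformal class are the {\it conformally constrained minimal surfaces} \cite{BPP,Ri2}. They solve $\vec H=\Re\langle Q,\vec h^0\rangle_g$, where $\vec H$ is the mean curvature vector, $\vec h^0$ the Weingarten form and $Q$ a holomorphic quadratic differential. The equation is called {\it elliptic} if $2|Q|_g\le1$ everywhere. The closest earlier result is the main theorem of \cite{Ri1}. Let $\Phi:T^2\to S^3$ be a local minimizer, placed so that $A(\Phi)=V_c(\Phi)$. If $V_c(\Phi)\notin4\pi\mathbb N$ and $V_c$ is differentiable at $\Phi$, that theorem says that $\Phi$ is
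\begin{itemize}
\item[i)] minimal, or
\item[ii)] a product torus $\mathbb T_b=S^1(r)\times S^1(s)$, where $r^2+s^2=1$ and $b=s/r\ge1$, or
\item[iii)] critical for the area when $A(\Psi_a\circ\Phi)$ is kept fixed, for some $a\ne0$, or
\item[iv)] an elliptic conformally constrained minimal surface.
\end{itemize}

Examples of minimizers come from Montiel and Ros \cite{MR} and Bryant \cite{Br}. Each torus $\C/(\Z+\tau\Z)$, with $0\le\Re\tau\le\frac12$ and $|\tau|\ge1$, has a homogeneous conformal embedding $f_\tau$ into $S^5$, which is an absolute minimizer when $|\tau-\frac12|\le\frac32$. It lies in an $S^3$ only for $\tau=ib$, and it is then $\mathbb T_b$. So $\mathbb T_b$ is a minimizer for $b\le\sqrt2$. Lower bounds for $V_c$ have been studied recently, see for instance \cite{BK}, but we know of no description of local minimizers later than \cite{Ri1}.

We first show that the differentiability assumption leaves out natural examples, and that the alternative i)--iv) is false without it.

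\begin{Th}\label{th-ex}
a) For every $b>\sqrt2$ the torus $\mathbb T_b$ is a local minimizer in $S^3$, and $V_c$ is not differentiable at $\mathbb T_b$.

b) For every $b\ge3$, $\mathbb T_b$ is the $C^2$ limit of a family of embedded analytic local minimizers in $S^3$, with non rectangular conformal classes, no M\"obius image of which satisfies any of i)--iv). \hfill$\Box$
\end{Th}

Some restriction on the value of $V_c$ is unavoidable, because a multiple point can produce local minimizers which obey no equation at all.

\begin{Prop}\label{pr-12}
There are a smooth immersion $\Phi:T^2\to S^3$ and a disc $D\subset T^2$ such that every smooth immersion which is $C^1$ close to $\Phi$ and equal to $\Phi$ outside $D$ is a local minimizer, with $V_c=4\pi\Theta=12\pi$. \hfill$\Box$
\end{Prop}

Our main result says that this is the only obstruction: all other local minimizers solve one and the same kind of elliptic equation.

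\begin{Th}\label{th-main}
Let $\Phi:\Sigma\to S^m$ be a local minimizer. Then either $\Theta(\Phi)\ge2$ and $V_c(\Phi)=4\pi\Theta(\Phi)$, or the following holds. The set $K(\Phi)$ is compact and non empty, and there are a probability measure $\nu$ on $K(\Phi)$ and a holomorphic quadratic differential $Q$ such that, with $\rho=\int p_a\,d\nu(a)$,
\be\label{EL}
\rho\,\vec H-\frac12\nabla^\perp\rho=\Re\langle Q,\vec h^0\rangle_g\qquad\mbox{and}\qquad2\,|Q|_g\le\rho\circ\Phi\quad\mbox{on }\Sigma .
\ee
Moreover $\Phi$ is analytic, in conformal coordinates, where the inequality is strict. \hfill$\Box$
\end{Th}

Here $\nabla^\perp$ is the normal part of the gradient on $S^m$. The meaning of \eqref{EL} is that {\it $\Phi$ is an elliptic conformally constrained minimal surface of $(S^m,\rho\,g_{S^m})$}. It holds for every embedded local minimizer, with no further assumption.

The theorem of \cite{Ri1} follows at once. If $K(\Phi)=\{0\}$ then $\rho=1$ and iv) holds. If $K(\Phi)$ contains $0$ and some $a\neq0$, and $V_c$ is differentiable, then $F(0,\cdot)$ and $F(a,\cdot)$ both touch $V_c$ from below at $\Phi$. They have the same differential there, which gives iii). Theorem~\ref{th-ex} b) shows that $\nu$ cannot be taken to be a Dirac mass in general.

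Li and Yau minimize $V_c$ over spheres of all dimensions. A single extra dimension is enough to determine the tori with only one maximal position.

\begin{Th}\label{th-rig}
Let $\Phi:\Sigma\to S^m\subset S^{m+1}$ be a local minimizer among maps into $S^{m+1}$, with $V_c(\Phi)>4\pi\Theta(\Phi)$ and $K(\Phi)=\{0\}$. Then $V_c(\Phi)\le V_c(\Xi)$ for every weak immersion $\Xi$ of the same conformal class into any sphere. If $\Sigma$ is a torus, then $\Phi$ is congruent to $f_\tau$ and $|\tau-\frac12|\le\frac32$. In particular, for $m=3$ it is a product torus $\mathbb T_b$ with $b\le\sqrt2$. \hfill$\Box$
\end{Th}

We do not know whether the last statement holds without the extra dimension, whether iii) ever occurs at a point of differentiability, or whether $\Phi$ is smooth where $2|Q|_g=\rho$.

Several of the tools are borrowed. The corrugations are those of Nash \cite{Na}; Garsia \cite{Ga} used corrugations to prescribe a conformal class. Second order corrections of the class appear in \cite{KS,Ri2}, and the idea of bounding $Q$ by anisotropic deformations is from \cite{Ri1}. We treat corrugations as first order variations, so that a single separation argument, of the kind used for extremal eigenvalues in \cite{Nad}, produces $\nu$, $Q$ and the bound together. Theorem~\ref{th-ex} b) follows the bifurcation scheme of Heller and Ndiaye \cite{HN} for the Willmore energy.

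Section 2 collects general facts on weak immersions. Sections 3 and 4 contain the examples. In section 5 we construct the corrugated families, and in section 6 we prove theorems \ref{th-main} and \ref{th-rig}; these two sections do not depend on the examples. The appendix contains an elementary inequality.

\section{First variations and M\"obius images of a weak immersion.}

\subsection{Preliminaries : notations and the conformal class mapping.}

Let $\Phi$ be a conformal weak immersion, with second fundamental form $\II$ in $S^m$. Let $\mathcal Q$ be the finite dimensional real space of the tensors $q=4\Re Q$, where $Q$ is a holomorphic quadratic differential. Such a $q$ is trace free and divergence free. With the conventions of \cite{Ri1}, its eigenvalues are $\pm2|Q|_g$ and $\langle q,\II\rangle_g=2\Re\langle Q,\vec h^0\rangle_g$. So \eqref{EL} reads
\be\label{EL2}
\langle\rho g-q,\II\rangle_g=\nabla^\perp\rho,\qquad\rho g-q\ge0 .
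\ee

We use the following facts of Ahlfors--Bers theory \cite{AB,IT}. The Teichm\"uller class is a holomorphic function of the Beltrami coefficient in the unit ball of $L^\infty$. Its differential at $0$ is the pairing with holomorphic quadratic differentials. On smaller balls it is continuous for convergence almost everywhere. Hence, in a suitable chart, the class of $g+k$ is a smooth function $\mathcal C(k)\in\mathcal Q^*$ of the small symmetric tensor $k\in L^\infty$, with
\[
\mathcal C(0)=0,\qquad d\mathcal C_0(k)(q)=\frac12\int_\Sigma\langle q,k\rangle_g\,dvol_g .
\]
For $\|k\|_\infty\le1$ and small $s$ we have $|\mathcal C(sk)+\mathcal C(-sk)-s^2d^2\mathcal C_0(k,k)|\le Cs^3$. Together with the continuity property, this gives
\be\label{d2C}
d^2\mathcal C_0(k,k)\to0\qquad\mbox{as }\|k\|_{L^2}\to0\mbox{ with }\|k\|_\infty\mbox{ bounded.}
\ee

For a Lipschitz map $W:\Sigma\to\R^{m+1}$ put $W^S=W-(W\cdot\Phi)\Phi$, and let $k_W=d\Phi\cdot dW^S+dW^S\cdot d\Phi$ be the corresponding variation of the metric. The identities $\Delta_g\Phi=2\vec H-2\Phi$ and $\mathrm{div}_g(q\nabla\Phi)=\langle q,\II\rangle_g$ hold in $L^2$. Integrating by parts,
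\be\label{var}
\begin{aligned}
\int_\Sigma\Big[\nabla p_a\cdot W^S+\frac{p_a}2\tr_gk_W\Big]dvol_g&=\int_\Sigma(\nabla^\perp p_a-2p_a\vec H)\cdot W\,dvol_g,\\
d\mathcal C_0(k_W)(q)&=-\int_\Sigma\langle q,\II\rangle_g\cdot W\,dvol_g .
\end{aligned}
\ee

\subsection{Degenerating M\"obius transformations.}

\begin{Lm}\label{lm-bd}
We have $\Theta(\Phi)<\infty$ and $V_c(\Phi)\ge4\pi\Theta(\Phi)$. If $\Phi_i\to\Phi$ in $W^{1,\infty}(\Sigma,S^m)$ and $a_i\to y\in S^m$, then $\limsup F(a_i,\Phi_i)\le4\pi\,\#\Phi^{-1}(y)$. \hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-bd}.} Fix $\ep>0$ and a conformal chart around a point $x_0$ with $\lambda(x_0)=0$. Let $B$ be the disc with diameter $[x,x']$ and $L$ the mean of $\nabla\Phi$ on $B$. By the Sobolev--Poincar\'e inequalities, both $|\Phi(x)-\Phi(x')-L(x-x')|/|x-x'|$ and the mean of $|\nabla\Phi-L|$ are at most $C\|\nabla^2\Phi\|_{L^2(B)}$. As $\Phi$ is conformal and $\lambda$ is continuous, on a small disc $D$ around $x_0$ we get
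\[
(1-\ep)|x-x'|\le|\Phi(x)-\Phi(x')|\le(1+\ep)|x-x'| .
\]
So $\Theta<\infty$. For large $i$ the same bounds hold for $\Phi_i$, with $2\ep$. By the isodiametric inequality, the part of $\Phi_i(D)$ in any ball of radius $\varrho$ has area at most $(1+C\ep)\pi\varrho^2$. For small $\varrho$, the part of $\Phi(D)$ in $B_\varrho(\Phi(x_0))$ has area at least $(1-C\ep)\pi\varrho^2$.

Now $p_a$ is the decreasing function $P(\varrho)=(1-|a|^2)(1-|a|+|a|\varrho^2/2)^{-2}$ of the euclidean distance $\varrho$ to $a/|a|$. The measure $2\pi\varrho P(\varrho)d\varrho$ on $(0,\infty)$ has mass $2\pi(1+|a|)/|a|$ and tends to $4\pi\delta_0$ as $|a|\to1$. Integrate the area bounds against $-dP$, on one disc around each preimage of $y$. Away from these discs $p_a$ tends uniformly to zero as $a\to y$. Both claims follow, the lower bound by letting $a$ tend to $y$ radially. \hfill$\Box$
\medskip

Suppose that $V_c(\Phi)>4\pi\Theta(\Phi)$. By the lemma, $K(\Phi)$ is compact and non empty, and for every neighborhood $U$ of $K(\Phi)$ there is $\delta>0$ such that
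\be\label{far}
F(a,\Xi)\le V_c(\Phi)-\delta\qquad\mbox{if }a\notin U\mbox{ and }\|\Xi-\Phi\|_{W^{1,\infty}}\le\delta .
\ee

\subsection{Regularity in the domain of strict ellipticity.}

For tori in $S^3$ and $\rho=1$, the next lemma is theorem 1 of \cite{Ri1}.

\begin{Lm}\label{lm-reg}
Let $\rho>0$ be analytic on $S^m$. A conformal weak immersion solving \eqref{EL2} is analytic on the open set where $S:=\rho g-q$ is positive definite. \hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-reg}.} Let $\pi$ be the orthogonal projection of $\R^{m+1}$ onto the normal space of the surface in $S^m$. In a conformal chart
\[
\pi\,S^{ij}\p^2_{ij}\Phi+(I-\pi)\Delta\Phi=\pi\nabla\rho(\Phi)-|\nabla\Phi|^2\Phi .
\]
The symbol $S(\xi,\xi)\pi+|\xi|^2(I-\pi)$ is symmetric and locally uniformly positive. The right hand side is bounded. The coefficients are analytic functions of $(x,\Phi,\nabla\Phi)$, so they belong to $L^\infty\cap W^{1,2}$ and have vanishing mean oscillation. For such systems, $W^{2,2}$ solutions lie in $W^{2,p}_{loc}$ for all $p<\infty$, by the $L^p$ theory of \cite{DK}. The coefficients are then H\"older continuous. Schauder estimates give smoothness, and Morrey's theorem \cite{Mo} gives analyticity. \hfill$\Box$

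\section{Local minimizers near a product torus. Proof of theorem~\ref{th-ex}.}

In this section $b=s/r>\sqrt2$ and $z:=r^2<1/3$. Integrals over $T^2=(\R/2\pi\Z)^2$ or over a circle are averages. For a Lipschitz function $u=\sum\hat u(j,n)e^{i(j\theta+n\phi)}$ we put
\[
\Phi_u=R^{-1/2}\big(r\,e^{u+i\theta},\ s\,e^{i\phi}\big)\in S^3\subset\C^2,\qquad R=r^2e^{2u}+s^2 .
\]
The {\it symbol} of a translation invariant functional of $u$ is the even function $J$ such that its second differential at $0$ is $\sum J(j,n)|\hat u(j,n)|^2$. We write $M=s^2j^2+r^2n^2$.

\subsection{The second variations of the area and of the conformal class.}

In the coordinates $(x_1,x_2)=(r\theta,s\phi)$ the induced metric and area element are
\[
\begin{aligned}
g_u&=R^{-1}e^u\big(e^udx_1^2+e^{-u}dx_2^2+r^2s^2R^{-1}e^u\,du^2\big),\\
dvol_{g_u}&=R^{-1}e^u\sqrt{1+R^{-1}(s^2u_\theta^2+r^2e^{2u}u_\phi^2)}\ dx_1dx_2 .
\end{aligned}
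\]
Let $\sigma=\sqrt{\det g_u}\,g_u^{-1}$ and, for constant $1$-forms $\xi$, let $E(\xi,\xi)=\min_\varphi\int\sigma(\xi+d\varphi,\xi+d\varphi)$. This is the Hodge norm on cohomology. It has determinant one, and $c_1=\frac12(E_{22}-E_{11})$, $c_2=E_{12}$ are coordinates on the Teichm\"uller space. Near $\mathbb T_b$, the rectangular classes are those with $c_2=0$. To second order in $u$,
\[
\sigma=\mathrm{diag}(e^{-u},e^u)+r^2s^2\big(\tfrac12|\nabla u|^2I-\nabla u\otimes\nabla u\big),
\]
and the minimization in $\varphi$ subtracts $\sum_{\zeta\ne0}|\hat u|^2(\zeta_1\xi_1-\zeta_2\xi_2)^2/|\zeta|^2$, where $\zeta=(j/r,n/s)$. With $\mathcal A(u)=A(\Phi_u)/A(\Phi_0)$ we obtain
\be\label{table}
\begin{array}{c|c|c}
&\mbox{differential at }0&\mbox{symbol at }(j,n)\ne0\\ \hline
\mathcal A&(1-2z)\int u&M+1-8z+8z^2\\
c_1&\int u&(s^2j^2-r^2n^2)(1+1/M)\\
c_2&0&-2rs\,jn\,(1-1/M)
\end{array}
\ee
A covector $A(\Phi_0)(\mu_1dc_1+\mu_2dc_2)$ on the Teichm\"uller space corresponds to a differential $Q$ on $(T^2,g_u)$. At $u=0$, the tensor $q$ has entries $q_{11}=-q_{22}=\mu_1$ and $q_{12}=-\mu_2$. Hence
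\be\label{normQ}
2|Q|_{g_u}=(1+o(1))\sqrt{\mu_1^2+\mu_2^2}\qquad\mbox{as }u\to0\mbox{ in }C^2 .
\ee

\subsection{The second variation of the conformal volume.}

Put $\om=\sqrt{3z}$, $\kappa=\sqrt{1-\om^2}$, $\eta=(1-\om)/\kappa$ and $V=V_c(\Phi_0)$. Bryant \cite[remark 5 and appendix B]{Br} proved that $V=8\pi^2/(3\sqrt3\,s)$, which exceeds $4\pi$, and that $K(\Phi_0)$ is the circle of points $a(\psi)=(0,\kappa e^{i\psi}/s)\in\C^2$.

We expand $F$ near this circle. For any $\kappa\in(0,1)$, with $\om$ and $\eta$ related to it as above, and for $n\ge0$,
\[
\int\frac{\cos n\phi}{(1-\kappa\cos\phi)^2}=\frac{\eta^n(1+n\om)}{\om^3},\qquad
\int\frac{\cos n\phi}{(1-\kappa\cos\phi)^3}=\frac{\eta^n\big(3+3n\om+(n^2-1)\om^2\big)}{2\om^5},
\]
and $\int(1-\kappa\cos\phi)^{-4}=(5-3\om^2)/(2\om^7)$. Passing from $\Phi_0$ to $\Phi_u$ replaces $\kappa$ by $\kappa R^{-1/2}$. At $u=0$, the logarithmic derivatives in $u$ of $\om$, $\eta$, $R^{-1}e^u$ and $R^{-1/2}e^u$ are then $\kappa^2/3$, $-\om/3$, $1-2z$ and $1-z$. This gives the following four facts.

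First, the differential of $F(a(\psi),\Phi_u)/V$ at $u=0$ is
\be\label{df}
v\mapsto z\sum_n(1-n^2)\,\eta^{|n|}\,\hat v(0,n)\,e^{in\psi}.
\ee
Second, the average of $F(a(\psi),\Phi_u)/V$ over $\psi$ is
\[
\int\Omega(u)\sqrt{1+R^{-1}(s^2u_\theta^2+r^2e^{2u}u_\phi^2)},\qquad\Omega=e^uR^{1/2}\Big(\frac{2+e^{2u}}3\Big)^{-3/2}.
\]
Its symbol is $M+\Omega''(0)=M-s^4-\frac13$. Third, $F((0,a_2),\Phi_0)$ is proportional to $(1-|a_2|^2)(1-s^2|a_2|^2)^{-3/2}$, which has a non degenerate maximum at $|a_2|=\kappa/s$. Fourth, in the expansion of $F((a_1,a_2),\Phi_u)/V$ at $(a(\psi),0)$, the terms of order at most two which contain $a_1$ are
\be\label{a1}
\frac{1+\om^2}{\om^2}\Big[-\frac{|a_1|^2}4+r\kappa\,\Re\Big(\bar a_1\sum_n\gamma_{|n|}\,\hat u(-1,n)\,e^{in\psi}\Big)\Big],
\ee
where
\[
\gamma_n=\frac{\eta^n}\kappa\Big(1+n\om-\frac{n(n^2-1)\om^3}{3(1+\om^2)}\Big).
\]

In particular the circle of maxima is transversally non degenerate. Let $f(\psi,u)$ be the maximum of $F(\cdot,\Phi_u)/V$ on a small ball around $a(\psi)$ in the slice $\{\arg a_2=\psi\}$. By the implicit function theorem $f$ is smooth for $u$ small in $W^{1,\infty}$, and $\p_uf(\psi,0)$ is \eqref{df}. By \eqref{far},
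\be\label{Vmax}
V_c(\Phi_u)=V\max_\psi f(\psi,u).
\ee
For $u=t\cos2\phi$ this is $V(1+3z\eta^2|t|+O(t^2))$. So $V_c$ is not differentiable at $\mathbb T_b$.

We introduce the Lagrangian
\[
\mathcal L_{\mu_1,\mu_2}(u)=\int f(\psi,u)\,d\psi-\mu_1c_1(u)-\mu_2c_2(u).
\]
The function $u=0$ is critical for $\mathcal L_{z,\mu}$, whatever $\mu$ is. Let $J_\mu$ be the symbol of $\mathcal L_{z,\mu}$. Maximizing \eqref{a1} in $a_1$ contributes only to the modes $j=\pm1$, and maximizing in $|a_2|$ contributes a bounded amount to the modes $j=0$. Using \eqref{table} we find $J_\mu(0,n)=z(1+z)n^2+O(1)$ and, for $j\ne0$,
\be\label{J}
\begin{aligned}
J_\mu(j,n)={}&s^4(j^2-1)+z(1+z)n^2-\frac13-z+\frac{2z^2n^2}M\\
&+2\mu rs\,jn\Big(1-\frac1M\Big)+\delta_{|j|,1}\,\frac{1-9z^2}3\,\gamma_{|n|}^2 .
\end{aligned}
\ee
The following lemma is proved in the appendix. Note that $b\ge3$ means $z\le1/10$.

\begin{Lm}\label{lm-J}
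Let $\mu_*=r(2+z)/s$, and let $j\ne0$ and $\max(|j|,|n|)\ge2$. Then $J_0(j,n)>0$. If $z\le1/10$, then $J_{\mu_*}(j,n)>0$ except at $\pm(1,-2)$, where it vanishes. In both cases the symbol is at least $c(j^2+n^2)-C$, with $c>0$. \hfill$\Box$
\end{Lm}

Let $X$ be the space of Lipschitz functions with $\hat u(j,n)=0$ whenever $\max(|j|,|n|)=1$, and let $\|\cdot\|$ be the $H^1$ norm. The coefficients in \eqref{df} vanish only for $n=\pm1$, so the $L^1$ norm of \eqref{df} controls any finite number of modes $(0,n)$ of $v\in X$. Therefore, for some $c,C>0$ and all $v\in X$,
\be\label{coer}
d^2\mathcal L_{z,\mu}(0)(v,v)+C\|\p_uf(\cdot,0)v\|^2_{L^1}+C|\hat v(1,-2)|^2\ge c\,\|v\|^2 .
\ee
This holds for $\mu=\mu_*$ if $z\le1/10$. For $\mu=0$ it holds for all $z<1/3$, and without the term $|\hat v(1,-2)|^2$.

\subsection{Local minimality of the product tori.}

Let $u_*$ be small in $H^4\subset C^2$. The first two differentials at $u_*$ of $\mathcal A$, $f(\psi,\cdot)$, $c_1$ and $c_2$ extend to $H^1$ and depend continuously on $u_*$. The $L^2$ gradients are smooth maps from $H^4$ to $H^2$. The second order Taylor remainders at $u_*$ are $O(\|v\|_{W^{1,\infty}}\|v\|^2)$. For $\mathcal A$ and $F$ these statements are clear, since these are integrals of smooth functions of $(x,u,\nabla u)$. They pass to $f$ by the implicit function theorem. For $E$, let $\alpha=\xi+d\varphi\in H^3$ be the minimizer for the coefficient $\sigma$ of $u_*$. Replacing $\sigma$ by $\sigma+k$ changes $E(\xi,\xi)$ by
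\[
\int k(\alpha,\alpha)+\min_\varphi\int\big[(\sigma+k)(d\varphi,d\varphi)+2k(\alpha,d\varphi)\big],
\]
and deleting $k(d\varphi,d\varphi)$ changes this minimum by $O(\|k\|_\infty\|k\|_{L^2}^2)$. The statements for $c_1$ and $c_2$ follow.

\begin{Lm}\label{lm-crit}
Let $u_*\in X$ be small in $H^4$ and critical for $\mathcal L=\mathcal L_{\mu_1,\mu_2}$, and assume that $f(\cdot,u_*)$ is constant. If $\Phi_{u_*}$ is not a local minimizer, there are $v_i\in X$ with $\|v_i\|=1$ such that
\[
\limsup d^2\mathcal L(u_*)(v_i,v_i)\le0,\qquad\|\p_uf(\cdot,u_*)v_i\|_{L^1}\to0,\qquad dc_2(u_*)v_i\to0 .
\]
If $\hat u_*(1,-2)$ is real and non zero, we may take $\hat v_i(1,-2)$ real. \hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-crit}.} Take weak immersions converging to $\Phi_{u_*}$, in the same class and with smaller $V_c$. The arguments of their two complex components define bi-Lipschitz maps of $T^2$ close to the identity. So they are reparametrizations of graphs $\Phi_{u_*+v}$, with $v\to0$ in $W^{1,\infty}$.

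The normal components along $\Phi_0$ of the conformal vector fields of $S^3$ span exactly the eight modes excluded from $X$. Choose an eight dimensional submanifold of the M\"obius group, through the identity, on which these modes of the transformed graph of $u_*$ are local coordinates. The corresponding map for $u_*+v$ is continuous and uniformly close to these coordinates, so by degree it has a zero near the identity. We may thus assume that $v\in X$, and still $v\to0$ in $W^{1,\infty}$. In the last case of the lemma, a small translation of $T^2$ makes $\hat v(1,-2)$ real. We have $v\ne0$, since $V_c$ has decreased.

By \eqref{Vmax}, $e(\psi):=f(\psi,u_*+v)-f(\psi,u_*)$ is negative. As the class is unchanged,
\[
-\|e\|_{L^1}=\mathcal L(u_*+v)-\mathcal L(u_*)=\tfrac12d^2\mathcal L(u_*)(v,v)+o(\|v\|^2).
\]
Hence $d^2\mathcal L(u_*)(v,v)\le o(\|v\|^2)$ and $\|e\|_{L^1}=O(\|v\|^2)$. It follows that $\|\p_uf(\cdot,u_*)v\|_{L^1}=O(\|v\|^2)$. Also $dc_2(u_*)v=O(\|v\|^2)$, because $c_2$ is unchanged. It remains to normalize $v$. \hfill$\Box$
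\medskip

For $u_*=0$ and $\mathcal L_{z,0}$, the conclusion of the lemma contradicts \eqref{coer}. This proves part a) of theorem~\ref{th-ex}.

\subsection{The bifurcating tori.}

Let $z\le1/10$ and $\vartheta=\theta-2\phi$. The Lagrangian is invariant under translations and under $(\theta,\phi)\mapsto(-\theta,-\phi)$. Its gradient $\mathcal N(u,\mu_1,\mu_2)$ therefore maps even functions of $\vartheta$ to even functions of $\vartheta$. At $u=0$ it is the constant $z-\mu_1$. Put $u=\ep(\cos\vartheta+v)$, with $v=\sum_{l\ge2}v_l\cos l\vartheta\in H^4$, and consider the system
\[
\textstyle\int\mathcal N=0,\qquad\ep^{-1}\big(\mathcal N-\int\mathcal N\big)=0 .
\]
It extends smoothly to $\ep=0$, where $(v,\mu_1,\mu_2)=(0,z,\mu_*)$ is a solution. Its linearization in these unknowns is triangular and invertible. Indeed the first equation controls $\mu_1$, we have $\p_\mu J_\mu(1,-2)\ne0$, and $J_{\mu_*}(l,-2l)\ge cl^2$ for $l\ge2$. We obtain critical points $u_\ep=\ep\cos\vartheta+O(\ep^2)\in X$, with multipliers tending to $(z,\mu_*)$. From now on $\ep\ne0$ is small and $\Phi=\Phi_{u_\ep}$.

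The embedding $\Phi$ is equivariant under $(\theta,\phi)\mapsto(\theta+2t,\phi+t)$, so $f(\cdot,u_\ep)$ is constant. Criticality means that $\Phi$ solves the equation in \eqref{EL}, with $\nu$ uniform on the circle $K(\Phi)$. By \eqref{normQ}, $2|Q|_g/\rho$ tends to $(z^2+\mu_*^2)^{1/2}<1$ as $\ep\to0$. So the surface is analytic, by lemma~\ref{lm-reg}. By \eqref{table}, $c_2(u_\ep)/\ep^2$ has a non zero limit, so the class is not rectangular.

Again by \eqref{table}, the form $\ep^{-1}dc_2(u_\ep)$ converges in $H^{-1}$ to a non zero multiple of $v\mapsto\Re\hat v(1,-2)$. If $\Phi$ were not a local minimizer, we could insert the $v_i$ of lemma~\ref{lm-crit} in \eqref{coer}, with $\mu=\mu_*$. The upper limit of each of the three terms on the left would be at most $o(1)$ as $\ep\to0$. This is a contradiction, so $\Phi$ is a local minimizer.

It remains to exclude i)--iv) for every $\Psi_a\circ\Phi$. Minimal tori and product tori satisfy iv), so it is enough to treat iii) and iv). By \eqref{var}, the density of the first variation of $F(a,\cdot)$ is
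\[
-2(1-|a|^2)\,k_a/\ell_a^3,\qquad\ell_a=1-a\cdot\Phi,\quad k_a=H\ell_a-a\cdot\vec n .
\]
We restrict it to one orbit of the circle action. There $H$ is constant, and it is non zero because $\Phi$ is $C^2$ close to $\mathbb T_b$. The functions $k_a$ and $\ell_a$ are real trigonometric polynomials in $t$ of degree at most two, with means $H$ and $1$. Moreover $\ell_a$ is positive, and it determines $a$ because the orbit spans $\R^4$.

We claim that $k_a/\ell_a^3$ and $k_{a'}/\ell_{a'}^3$ are proportional only if $a=a'$. Assume they are proportional, and view them as functions of $\zeta=e^{it}\in\C^*$. Suppose that $\ell_a$ vanishes at some $\zeta$ to higher order than $\ell_{a'}$. The same is then true at $1/\bar\zeta\ne\zeta$, and $k_a$ has a zero of order at least three at both points. This is impossible, since $k_a$ has at most four zeros. By symmetry $\ell_a$ and $\ell_{a'}$ have the same zeros. Being real on the circle, with mean one, they are equal, and the claim is proved.

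The claim excludes iii). Suppose that $\Psi_a\circ\Phi$ is conformally constrained minimal. Then the density above equals $-\langle q,\II\rangle_g\cdot\vec n$ for some $q\in\mathcal Q$. This is constant on the orbit, as is $k_0/\ell_0^3$. Hence $a=0$. So if iv) held for a sequence $\ep\to0$, we would have
\[
d\mathcal A(u_\ep)=\mu_1^\ep\,dc_1(u_\ep)+\mu_2^\ep\,dc_2(u_\ep),
\]
and by \eqref{normQ} a subsequence of the multipliers would converge to a point $(\mu_1,\mu_2)$ of the closed unit disc. Testing with the constant function gives $\mu_1=1-2z$. Testing with $\ep^{-1}\cos\vartheta$ shows that the symbol of $\mathcal A-\mu_1c_1-\mu_2c_2$ vanishes at $(1,-2)$. By \eqref{table} this symbol is $6z\,[(2+z)s^2-2\mu_2rs]/(1+3z)$. Thus $\mu_2=(1+z/2)\,b>1$, a contradiction. Theorem~\ref{th-ex} is proved. \hfill$\Box$

\section{Proof of proposition~\ref{pr-12}.}

We use stereographic coordinates $y\in\R^3$. The metrics $p_ag_{S^3}$ become $4h^2(h^2+|y-x|^2)^{-2}|dy|^2$, with $x\in\R^3$ and $h>0$. A plane at distance $d$ from $x$ has area $4\pi h^2/(h^2+d^2)$.

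We first build a neck which saves area. Remove the discs of radius $3$ around the vertical axis from the planes $y_3=\pm1$, and join the two boundary circles by the surface $((3-\cos t)e^{i\theta},\sin t)$, $|t|\le\pi/2$. Its euclidean area $2\pi(3\pi-2)$ is less than the area $18\pi$ of the discs. One principal curvature is $1$ and the other lies in $[-\frac12,0]$, so $\int H^2\le\frac\pi2(3\pi-2)<4\pi$. Both strict inequalities persist if we smooth the surface and tilt its upper end by a small angle. We obtain a smooth immersed annulus $\mathcal S$, which comes from two transversal planes by a compact modification that lowers the euclidean area. Its closure in $S^3$ has Willmore energy $W=8\pi+\int H^2<12\pi$. Since $V_c\le W$ \cite{LY}, its area is at most $W$ in all the metrics above.

Take three planes $P_1,P_2,P_3$ meeting only at $0$, such that $P_1$ and $P_3$ make the angle of $\mathcal S$ with $P_2$. Choose distinct non zero points $y^1,y^2\in P_1\cap P_2$ and $y^3\in P_2\cap P_3$. Near each $y^i$, replace the two planes by a copy of $\mathcal S$ scaled by a small factor $\delta$, the first two copies being translates of each other. In $S^3$ we get three spheres joined by three necks. This surface is connected and orientable, with Euler characteristic zero. So it is an immersed torus $\Phi$.

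Fix $\varrho>0$ so small that the $\varrho$-balls around the points $(y^i,0)$ are disjoint and that, for $(x,h)$ in the $i$-th ball, the plane not containing $y^i$ has area less than $(12\pi-W)/2$. For $(x,h)$ outside the $i$-th ball, the weight is constant on the $i$-th modified region up to a factor $1+O(\delta/\varrho)$. For small $\delta$ that modification then lowers the area, by at least $c(1-|a|^2)$, since $p_a\ge(1-|a|^2)/4$. Thus $F\le(12\pi+W)/2$ inside the balls. Outside the balls we compare with the three planes. In all cases, for some $c>0$,
\[
F(a,\Phi)\le12\pi-c\,(1-|a|^2).
\]

Let $D$ be a closed disc whose image contains no multiple point. Let $\Xi$ be $C^1$ close to $\Phi$ and equal to it outside $D$. For $a$ near $\Phi(D)$, lemma~\ref{lm-bd} gives $F(a,\Xi)<8\pi$. For the other $a$, we have $|F(a,\Xi)-F(a,\Phi)|\le C(1-|a|^2)\|\Xi-\Phi\|_{C^1}$. So $V_c(\Xi)\le12\pi$. On the other hand, the transversal triple point at $0$ persists, by degree, under all uniformly small perturbations. By lemma~\ref{lm-bd}, every weak immersion near $\Phi$ has $V_c\ge4\pi\Theta\ge12\pi$. \hfill$\Box$

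\section{Corrugated families decreasing the conformal volume.}

In this section $\Phi$ is a conformally parametrized local minimizer with $V_c(\Phi)>4\pi\Theta(\Phi)$. We write $K=K(\Phi)$, and integrals over $\Sigma$ are taken with respect to $dvol_g$.

Let $\mathcal P$ be the convex cone of finite sums $T=\sum\chi_j^2\,d\varphi_j\otimes d\varphi_j$, where $\chi_j$ and $\varphi_j$ are smooth and $d\varphi_j\ne0$ on the support of $\chi_j$. A continuous symmetric tensor $S$ is non negative if and only if $\int\langle S,T\rangle_g\ge0$ for all $T\in\mathcal P$. For $w\in C^\infty(\Sigma,\R^{m+1})$ and a symmetric tensor $T$, define $\Lambda_a(w,T)\in\R$ and $\Gamma(w,T)\in\mathcal Q^*$ by
\[
\begin{aligned}
\Lambda_a(w,T)&=\int_\Sigma\Big[(\nabla^\perp p_a-2p_a\vec H)\cdot w+\frac{p_a}2\tr_gT\Big],\\
\Gamma(w,T)(q)&=\int_\Sigma\Big[-\langle q,\II\rangle_g\cdot w+\frac12\langle q,T\rangle_g\Big].
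\end{aligned}
\]
A non zero $q$ is trace free, so it is not non negative. Hence the convex cone $\Gamma(0,\mathcal P)$ lies in no closed half space, and
\be\label{onto}
\Gamma(0,\mathcal P)=\mathcal Q^* .
\ee
For this reason isothermic immersions will need no separate treatment.

\begin{Lm}\label{lm-cor}
If $T\in\mathcal P$ and $\Gamma(w,T)=0$, then $\max_{a\in K}\Lambda_a(w,T)\ge0$. \hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-cor}.} Suppose that the maximum is negative, and let $d=\dim\mathcal Q$. By \eqref{onto}, adding small elements of $\mathcal P$ to $T$ gives $T_0,\dots,T_d\in\mathcal P$ with two properties. The points $\Gamma(w,T_i)$ are the vertices of a simplex having $0$ in its interior. For some $\gamma>0$ and some compact neighborhood $U$ of $K$, we have $\Lambda_a(w,T_i)\le-2\gamma$ for $a\in U$.

For $\beta$ in the standard simplex, write $T_\beta=\sum\beta_iT_i=\sum_j\chi_{j,\beta}^2\,d\varphi_j\otimes d\varphi_j$. Each $\chi_{j,\beta}$ is a fixed function $\chi_j$ multiplied by one of the $\sqrt{\beta_i}$. Replacing $(\chi_j,\varphi_j)$ by $(\chi_j/L_j,L_j\varphi_j)$ with rapidly increasing constants $L_j$, we may assume that $d\varphi_j\ne\pm d\varphi_l$ on the common support of $\chi_j$ and $\chi_l$, for $j\ne l$.

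Choose a measurable unit normal field $\vec n$ and a smooth map $\vec e:\Sigma\to\R^{m+1}$ with $|\vec e\,|\le1$ and $\|\vec e-\vec n\|_{L^2}\le\delta$. For $0<\ep<1<N$ put
\[
t=\frac{\ep^2}{N^2},\qquad W=t\,w+\frac{\sqrt2\,\ep}{N^2}\sum_j\chi_{j,\beta}\sin(N\varphi_j)\,\vec e,\qquad\Xi=\frac{\Phi+W}{|\Phi+W|}.
\]
We fix $\delta$ and $\vec e$ first, then $\ep$, and finally let $N\to\infty$. We have $\|W\|_{C^2}\le C(\vec e\,)\,\ep$ for all $N$ and $\beta$. So we can choose $\ep$ such that every $\Xi$ is a weak immersion in the neighborhood where $\Phi$ minimizes.

All the estimates below are uniform in $\beta$ and in $a\in U$. Let $\xi=\sqrt2\sum_j\chi_{j,\beta}\cos(N\varphi_j)\,d\varphi_j$. Then $W=O(N^{-2})$ and $dW=\sqrt t\,\xi\,\vec e+O(N^{-2})$. Hence $\Xi=\Phi+W^S+O(N^{-3})$ in $W^{1,\infty}$, and
\be\label{metric}
\begin{aligned}
g_\Xi-g&=k_W+t\,|\vec e^{\,S}|^2\,\xi\otimes\xi+O(N^{-3}),\\
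|k_W|&\le C\sqrt t\,|\vec e-\vec n|+O(N^{-2}),
\end{aligned}
\ee
with $C$ independent of $\vec e$ and $\ep$. Taylor's formula and \eqref{var} give
\[
\begin{aligned}
F(a,\Xi)-F(a,\Phi)&=\Lambda_a\big(W,\,t|\vec e^{\,S}|^2\xi\otimes\xi\big)+O(\|k_W\|_{L^2}^2)+O(N^{-3}),\\
\mathcal C(g_\Xi-g)&=\Gamma\big(W,\,t|\vec e^{\,S}|^2\xi\otimes\xi\big)+\tfrac12d^2\mathcal C_0(k_W,k_W)+O(N^{-3}).
\end{aligned}
\]
By the Riemann--Lebesgue lemma, $W/t\rightharpoonup w$ and $\xi\otimes\xi\rightharpoonup T_\beta$ weakly$^*$ in $L^\infty$. In $\Lambda_a$ and $\Gamma$ they are paired with functions ranging over a compact subset of $L^1$. Moreover $|\vec e^{\,S}|^2=1+O(\delta)$ in $L^1$. By \eqref{metric}, for large $N$ the tensor $k_W/\sqrt t$ is bounded by a fixed constant and is $O(\delta)$ in $L^2$. Using \eqref{d2C}, we conclude that
\[
\limsup_{N\to\infty}\ \sup_{\beta,\ a\in U}\ \left(\Big|\frac{F(a,\Xi)-F(a,\Phi)}t-\Lambda_a(w,T_\beta)\Big|+\Big|\frac{\mathcal C(g_\Xi-g)}t-\Gamma(w,T_\beta)\Big|\right)
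\]
is bounded by a quantity which does not depend on $\ep$ and tends to $0$ with $\delta$.

Take $\delta$ small and $N$ large. The continuous map $\beta\mapsto\mathcal C(g_\Xi-g)/t$ is uniformly close to an affine homeomorphism onto a simplex around $0$. By degree it vanishes at some $\beta$, and the corresponding $\Xi$ has the Teichm\"uller class of $\Phi$. For $a\in U$ we have $F(a,\Xi)\le V_c(\Phi)-\gamma t$. For $a\notin U$ we apply \eqref{far}, since $\Xi\to\Phi$ in $W^{1,\infty}$ as $N\to\infty$. Thus $V_c(\Xi)<V_c(\Phi)$, a contradiction. \hfill$\Box$

\begin{Lm}\label{lm-extra}
Assume the hypotheses of theorem~\ref{th-rig}. Let $f$ be smooth with $\int_\Sigma f=0$, and let $T\in\mathcal P$. If $\Gamma(w,T+df\otimes df)=0$, then $\Lambda_0(w,T+df\otimes df)\ge\int_\Sigma f^2$. \hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-extra}.} Suppose not. We repeat the previous proof, with $\Gamma(w,T_i+df\otimes df)$ and $\Lambda_a(w,T_i+df\otimes df)-\int f^2$ in place of $\Gamma(w,T_i)$ and $\Lambda_a(w,T_i)$. We build $\Xi$ from $w$ and $T_\beta$ as before, and we use the competitor
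\[
\Xi'=\big(\sqrt{1-tf^2}\ \Xi,\ \sqrt t\,f\big):\Sigma\to S^{m+1}.
\]
Its metric is $g_\Xi+t\,(df\otimes df-f^2g)+o(t)$. So the same degree argument gives a $\beta$ for which $\Xi'$ has the class of $\Phi$.

Write the points of $B^{m+2}$ as $(a,a')$. Since $F((a,a'),\Phi)\le(1-a'^2)F(a,\Phi)$, the origin is still the only maximal position. By \eqref{far} it suffices to consider $|a|,|a'|\le\varrho$, with $\varrho$ as small as we like. There
\[
1-(a,a')\cdot\Xi'=1-a\cdot\Xi-\sqrt t\,a'f+O(\varrho t).
\]
In the expansion of $F$, the coefficient of $\sqrt t\,a'$ is a bounded multiple of $\int f(1-a\cdot\Xi)^{-3}dvol_{g_{\Xi'}}$. For large $N$ this is $O(\varrho)$, because $\int f=0$. Hence
\[
F((a,a'),\Xi')\le(1-a'^2)\Big[V_c(\Phi)-\gamma t+C\varrho\,\big(t+\sqrt t\,|a'|\big)\Big].
\]
For small $\varrho$ this is at most $V_c(\Phi)-\gamma t/2$, a contradiction. \hfill$\Box$

\section{Proof of theorems~\ref{th-main} and \ref{th-rig}.}

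\noindent{\bf Proof of theorem~\ref{th-main}.} Petrides \cite{Pe} proved that, in positive genus, every conformal class contains a metric with $\lambda_1\cdot\mathrm{Area}>8\pi$. The inequality $\lambda_1\cdot\mathrm{Area}\le2V_c(\Phi)$ of \cite{LY} holds for weak immersions, with the same proof. So $V_c(\Phi)>4\pi$. By lemma~\ref{lm-bd}, if the first alternative fails, then $V_c(\Phi)>4\pi\Theta(\Phi)$. Thus $K$ is compact and non empty, and section 5 applies.

Consider the convex subset of $C(K)\times\mathcal Q^*$
\[
Z=\big\{(\varphi,\Gamma(w,T))\ ;\ w\in C^\infty,\ T\in\mathcal P,\ \varphi(a)>\Lambda_a(w,T)\mbox{ for all }a\in K\big\}.
\]
It has interior points by \eqref{onto}, and it does not contain the origin by lemma~\ref{lm-cor}. The Hahn--Banach theorem gives a measure $\nu$ on $K$ and $q\in\mathcal Q$, not both zero, such that $\int\varphi\,d\nu\ge\Gamma(w,T)(q)$ on $Z$. Since $\varphi$ can be increased at will, $\nu\ge0$. If $\nu=0$, then $q=0$ by \eqref{onto}. So we may normalize $\nu$ to be a probability measure. Letting $\varphi(a)$ decrease to $\Lambda_a(w,T)$, we get for all $w$ and all $T\in\mathcal P$
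\[
\int_\Sigma\big(\nabla^\perp\rho-\langle\rho g-q,\II\rangle_g\big)\cdot w+\frac12\int_\Sigma\langle\rho g-q,T\rangle_g\ge0 .
\]
Taking $T=0$ gives the equation in \eqref{EL2}, and taking $w=0$ gives the inequality. The weight $\rho$ is analytic because $K$ is compact, so lemma~\ref{lm-reg} applies. \hfill$\Box$
\medskip

\noindent{\bf Proof of theorem~\ref{th-rig}.} Let $I$ be the set of $q\in\mathcal Q$ satisfying \eqref{EL2} with $\rho=1$. It is non empty, compact and convex. We claim that it is a segment, possibly reduced to a point. Two linearly independent elements of $\mathcal Q$ span the trace free tensors almost everywhere, because the quotient of the corresponding differentials is meromorphic and is not a real constant. If both annihilated $\II$, the surface would be totally umbilic. Its Gauss curvature would be $1+|\vec H|^2$, contrary to the Gauss--Bonnet formula. This proves the claim. Let $q_0$ and $q_1$ be the end points of $I$, and put
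\[
B_q(f)=\int_\Sigma\big[\langle g-q,df\otimes df\rangle_g-2f^2\big].
\]

Fix a smooth $f$ of mean zero. We repeat the separation argument with one more variable $\sigma\ge0$, using the linear maps $\Gamma(w,T+\sigma\,df\otimes df)$ and $\Lambda_0(w,T+\sigma\,df\otimes df)-\sigma\int f^2$. This is allowed by lemma~\ref{lm-extra}, applied to $\sqrt\sigma f$. It gives a $q\in I$ with $B_q(f)\ge0$. Therefore $\max(B_{q_0},B_{q_1})\ge0$ on smooth functions of mean zero.

Yuan's lemma \cite{Yu} states that if the maximum of two quadratic forms on a finite dimensional space is non negative, then so is one of their convex combinations. By compactness of $I$, a single $q\in I$ works for all finite dimensional subspaces. By density,
\be\label{poinc}
B_q(f)\ge0\qquad\mbox{for all }f\in W^{1,2}(\Sigma)\mbox{ with }\int_\Sigma f\,dvol_g=0 .
\ee

Let $\Xi$ be a conformal weak immersion of $(\Sigma,g)$ into any sphere. By Hersch's lemma (see \cite{LY}) there is a M\"obius transformation $\Psi$ with $\int\Psi\circ\Xi\,dvol_g=0$. Conformality gives $\langle q,g_{\Psi\circ\Xi}\rangle_g=0$. Summing \eqref{poinc} over the components of $\Psi\circ\Xi$, we get
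\be\label{glob}
V_c(\Xi)\ge A(\Psi\circ\Xi)\ge A(\Phi)=V_c(\Phi).
\ee
This is the first assertion.

Now let $\Sigma$ be a torus, and take for $\Xi$ a translate $\Phi(\cdot+x_0)$. Equality holds throughout \eqref{glob}. Since $K=\{0\}$, the map $\Psi$ is an isometry. So each component $\Xi^i$ has mean zero and realizes equality in \eqref{poinc}. It follows that $\int\langle g-q,d\Xi^i\otimes d\varphi\rangle_g=2\int\Xi^i\varphi$ for all $\varphi\in W^{1,2}$. Take $\varphi=\chi\,\Xi^i$ with $\chi$ smooth, sum over $i$, and use $|\Xi|=1$. This gives $\tr_gg_\Xi=2$, that is $g_\Xi=g$. Thus $g$ is translation invariant, hence flat.

The tensor $g-q$ is now constant. By \eqref{poinc} it is at least $2$ on every non zero vector of the frequency lattice, so it is definite. The equation above, with $x_0=0$, then shows that $\Phi$ is a trigonometric polynomial. By \eqref{poinc} again, $\Phi$ has least area among the conformal maps into spheres which have mean zero for the flat measure. Up to isometries the only such minimizer is $f_\tau$ (\cite{MR}, \cite[theorem 1]{Br}). Finally, $0$ is not a local maximum of $F(\cdot,f_\tau)$ when $|\tau-\frac12|>\frac32$ (\cite{MR}, \cite[section 3]{Br}). \hfill$\Box$

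\appendix
\section{Appendix}

\noindent{\bf Proof of lemma~\ref{lm-J}.} For the modes considered, $M>1$. So for $j\ge1$ and $n\ge0$, formula \eqref{J} gives $J_{\mu_*}(j,-n)\le J_0(j,\pm n)\le J_{\mu_*}(j,n)$, with strict inequalities if $n>0$. Note that $2\mu_*rs=2z(2+z)$.

{\it The case $j\ge2$.} We have $J_0\ge3s^4-\frac13-z>0$. If $z\le1/10$, minimizing over $n$ gives
\[
s^4j^2+z(1+z)n^2-2z(2+z)jn\ge\frac{1-5z-5z^2}{1+z}\,j^2\ge\frac9{22}\,j^2 .
\]
Since $s^4+z\le1$, we get $J_{\mu_*}(j,-n)\ge\frac{18}{11}-\frac43>0$. This also shows that the quadratic part of $J_{\mu_*}$ is definite, as is that of $J_0$. The remaining terms of \eqref{J} are bounded below, which proves the last statement of the lemma.

{\it The case $j=1$, $n\ge2$.} It suffices to show, for all $z<1/3$, that $J_{\mu_*}(1,-n)$ vanishes for $n=2$ and is positive for $n\ge3$. Put $D=(n^2-1)\om^2$, so that $M=1+D/3$. Then
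\be\label{A1}
3J_{\mu_*}(1,-n)=\frac DM\big[1+z(n^2-4n+2)+z^2(n^2-2n-3)\big]-(1-\om^4)(1-\gamma_n^2).
\ee
For $n=2$ we have $\gamma_2=\kappa/(1+\om^2)$, and both terms equal $9z(1+z)(1-3z)/(1+3z)$.

Let $n\ge3$. The bracket in \eqref{A1} is at least $1-z\ge1-D/24$. If $D\ge2$, the first term is at least $\frac65(1-z)>1-9z^2$, and we are done. So let $D\le2$. Write $\om=\tanh t$ and $x=nt$. Then $\eta=e^{-t}$, $\kappa=1/\cosh t$ and $x^2\ge D$. The derivative of $e^{-nt}(\cosh t+n\sinh t)$ is $-(n^2-1)e^{-nt}\sinh t$. Using the convexity of $\sinh$ and $\om\le t$, we get
\[
\frac{1-\gamma_n}{n^2-1}=\int_0^te^{-n\tau}\sinh\tau\,d\tau+\frac{n\,e^{-nt}\om^2\sinh t}{3(1+\om^2)}\le h(x)\,t\sinh t,
\]
where $h(x)=\int_0^1\tau e^{-x\tau}d\tau+xe^{-x}/3$. Now
\[
\frac12-h(x)=e^{-x}\sum_{k\ge2}\frac{x^k}{k!}\Big(\frac12-\frac1{(k+1)(k+2)}\Big)\ge\frac5{12}\big(1-(1+x)e^{-x}\big)\ge\frac5{12}\,\frac{x^2}{3+x^2}.
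\]
The last step holds because $e^x-(1+x)(1+x^2/3)\ge x^2(x-2)^2/24$. Hence $2h(x)\le(1+D/18)/M$. We also have $t\sinh t\le\om^2/(1-\om^2)$ and $\om^2\le D/8$. Therefore
\[
y:=(1-\om^4)(1-\gamma_n)\le\frac D{2M}\Big(1+\frac D8\Big)\Big(1+\frac D{18}\Big)\le y_0:=\frac D{2M}\Big(1+\frac D5\Big)\le1 .
\]
Since $(1+D/5)^2\ge M$, it follows that
\[
(1-\om^4)(1-\gamma_n^2)\le2y-y^2\le2y_0-y_0^2\le\frac DM\Big(1+\frac D5-\frac D4\Big)<\frac DM\Big(1-\frac D{24}\Big).
\]
So \eqref{A1} is positive. \hfill$\Box$

\end{document}
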